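# Exact beta function of SU(N) Yang–Mills theory to all orders in 1/N from lattice actions

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the NSVZ-type beta function proposed by Bochicchio for large-$N$ Yang–Mills theory to every order in $1/N$. We derive it, to all orders of perturbation theory, as the bare beta function of a lattice action. In regularizations built from the structure constants alone, the genus-$h$ correction reduces to one monomial, at $2h+2$ loops. Its coefficient is independent of the regularization, and there are no further invariants beyond two loops. The first coefficient is $352\zeta(3)-40/3$, so the correction cannot be dropped in this class. It can be dropped with actions adapted to the gauge group. For every $N$ we construct a local action whose bare beta function is exactly Bochicchio's canonical one, and another whose bare beta function is exactly one loop.

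## 1 Introduction

We show that $SU(N)$ Yang–Mills theory has a gauge-invariant lattice regularization whose bare 't Hooft coupling $g^2=g_{YM}^2N$ obeys, for every $N$ and to all orders of perturbation theory,

$$
\frac{\partial g}{\partial\log\Lambda}=\frac{-\beta_0g^3+\frac{\beta_J}{4}g^3\,(\gamma-\Delta)}{1-\beta_Jg^2},\qquad \beta_0=\frac{11}{3(4\pi)^2},\qquad \beta_J=\frac{4}{(4\pi)^2}. \tag{1}
$$

Here

$$
\gamma=\frac{\partial\log Z}{\partial\log\Lambda}=\frac{10}{3}\frac{g^2}{(4\pi)^2}+\dots \tag{2}
$$

is an anomalous dimension, whose higher terms may be prescribed freely within a class given in sect. 3. The new term is

$$
\Delta=\sum_{h\ge1}\frac{c_h}{N^{2h}}\left(\frac{g^2}{(4\pi)^2}\right)^{2h+1},\qquad c_1=352\,\zeta(3)-\frac{40}{3}. \tag{3}
$$

The Wilsonian coupling, defined as in [1] by

$$
\frac1{2g_W^2}=\frac1{2g^2}+\beta_J\log g+\frac{\beta_J}{4}\log Z, \tag{4}
$$

then satisfies

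$$
\frac{\partial g_W}{\partial\log\Lambda}=-g_W^3\Big(\beta_0+\frac{\beta_J}{4}\Delta(g)\Big). \tag{5}
$$

Each order of $1/N^2$ in $\Delta$ is a single monomial. Once $\gamma$ is chosen, Eq. (1) is therefore explicit to all loops up to terms of order $1/N^4$. Its expansion gives the two-loop coefficient $\frac{44}{3}-\frac{10}{3}=\frac{34}{3}$.

At $N=\infty$ the term $\Delta$ vanishes, and Eqs. (1) and (5) become the formulae of Bochicchio [1, 2]. He obtained them by localizing the loop equation of a non-commutative reduced theory on vortices. The scheme was not matched to a perturbative one, and the formulae were checked through two loops. Beta functions of the NSVZ type [3] also hold in large-$N$ orientifold theories, by equivalence with a supersymmetric theory [4], and have been proposed for QCD [5].

For one fixed gauge group, a closed formula is easy to obtain by redefining the renormalized coupling. Examples are 't Hooft's two-loop scheme [6] and the $C$-scheme [7]. Such redefinitions do not tell us which functions occur for the *bare* coupling of a regularization, or what survives when one regularization must serve for all $N$. We answer both questions.

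Call a regularization *adjoint* if its Feynman rules use only $\delta^{ab}$ and $f^{abc}$, with coefficients independent of the group. Dimensional regularization and Manton's lattice action [8] are adjoint. Wilson's action is not. Our results are the following.

**A.** In an adjoint regularization of $SU(N)$, the coefficient of $N^2$ in the $(2h+2)$-loop term of the beta function is a universal number $c_h$. Together with the first two coefficients, the $c_h$ form a complete set of invariants. In particular Eq. (1) is realized by an adjoint lattice action. The classification extends to all simple gauge groups.

**B.** In no adjoint regularization can $\Delta$ be dropped from Eq. (1) or Eq. (5). If adjoint fermions are added, the obstruction $c_1$ vanishes only for the matter content of $\mathcal N=1$ super Yang–Mills theory.

**C.** For each $N$ there is a smooth one-plaquette action whose bare coupling obeys Eq. (1) with $\Delta=0$. There is also a local action whose bare beta function is exactly one loop. It uses one auxiliary variable per plaquette, which is unnecessary at $N=\infty$.

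In every case the action is a fixed functional multiplied by the inverse squared bare coupling.

The closest earlier results concern scheme invariants under restricted redefinitions. Kataev and Stepanyantz showed that certain group structures in supersymmetric renormalization group functions are scheme independent [9]. Goriachuk and Kataev described the NSVZ schemes of pure super Yang–Mills theory [10]. Jack and Osborn found invariants of low order in theories with several couplings [11]. The ring of colour factors used below is the image of Vogel's algebra [12]. We have not found the sequence $c_h$, its completeness, or the realization of these beta functions by lattice actions in the literature.

All our statements are identities between formal series. We do not use or test the holographic argument of [1], and we claim nothing non-perturbative.

In sect. 2 we determine the possible colour factors and construct lattice vertices that adjust the beta function one order at a time. In sect. 3 we prove A, B and C. Sect. 4 contains our conclusions.

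## 2 Colour graphs as a tool to compare regularizations: the tunable lattice action

Let the gauge algebra be compact and simple, of dimension $N_A$, with $f^{acd}f^{bcd}=C_A\delta^{ab}$. Set $a=g_{YM}^2/16\pi^2$ and $t=\log\Lambda^2$, where $\Lambda$ is the inverse lattice spacing or the $\overline{\rm MS}$ scale. We write

$$
\frac{da}{dt}=-\sum_{L\ge1}b_La^{L+1}=-C_Aa^2B(a),\qquad B=\sum_{n\ge0}B_na^n=\frac{11}{3}+\frac{34}{3}C_Aa+\dots \tag{6}
$$

Our field-theoretic input is the perturbative universality of the background-field effective action [13, 14, 15], in the following form. Work in background Landau gauge. Let $1/(16\pi^2a_*(p))$ be the coefficient of $\frac14F^2$ in the quadratic part of the effective action at momentum $p$.

**(U)** *Up to terms that vanish with $p/\Lambda$,*

$$
\frac1{a_*(p)}=\frac1a+P,\qquad P=\sum_{L\ge1}a^{L-1}P_L\big(\log(\Lambda^2/p^2)\big), \tag{7}
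$$

*where the polynomial $P_L$ is the $L$-loop contribution. The function $B_*$ that governs the $p$-dependence of $a_*$ does not depend on the regularization.*

We apply (U) to the $\overline{\rm MS}$ scheme and to lattice actions $S/g_{YM}^2$ that are gauge invariant, respect the lattice symmetries, have Wilson's quadratic term, and have vertices of finite range. (Ref. [15] gives the argument for Wilson's action and notes that this choice is inessential.)

Differentiating Eq. (7) in $t$, first at fixed $p$ and then along $p=\Lambda$, gives

$$
C_AB(a)\,(1-a^2\partial_aP)=-\partial_tP, \tag{8}
$$

$$
B_*(a_*)=B(a)\,(1-a^2\partial_aP)\qquad\text{at }p=\Lambda. \tag{9}
$$

We now turn to colour. Let $G$ be a connected trivalent graph with two external legs and $L$ loops, so that it has $2L$ vertices. Placing $f^{abc}$ at each vertex gives a tensor $c(G)\delta^{ab}$. Fix a family of gauge algebras and regard $c(G)$ as a function on that family. Let $R_L$ be the real span of these functions, and put

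$$
V_n=R_{n+1}/C_A .
$$

Then $V_0$ consists of the constants, and $C_A\in V_1$.

Precisely, a regularization obeying (U) is *adjoint* if the coefficients of $P_L$ lie in $R_L$ for all $L$. This holds whenever the propagators are proportional to $\delta^{ab}$ and each vertex of order $\hbar^k$ is a group-independent combination of connected $k$-loop graphs of structure constants.

The $\overline{\rm MS}$ scheme is adjoint, since the bare rules have this form and, by induction, so do the counterterms. So is Manton's action

$$
S_M=\tfrac12\sum_pX_p^aX_p^a,\qquad U_p=e^{iX_p}.
$$

Indeed, the Baker–Campbell–Hausdorff formula makes its vertices trees of commutators. The ghost vertices are powers of ${\rm ad}$, and the Haar measure contributes traces of such powers at order $\hbar$.

**Lemma 1.** $V_mV_n\subset V_{m+n}$.

*Proof.* Take graphs $G$ and $G'$ with $m+1$ and $n+1$ loops and non-zero colour factors. Join the legs of $G$ to form a vacuum graph, of weight $N_Ac(G)$. It has no bridge, because a simple algebra has no invariant vector. It therefore stays connected when one vertex is removed.

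Remove a vertex and antisymmetrize the three free legs. The result is an invariant three-form, hence equal to $xf^{abc}$. Restoring the vertex shows that $x=c(G)/C_A$. Substitute this three-leg object for a vertex of $G'$. We obtain a combination of connected graphs with $m+n+1$ loops and colour factor $c(G)c(G')/C_A$. ∎

Consequently

$$
\mathcal V=\Big\{\sum_{n\ge0}v_na^n:\ v_n\in V_n\Big\}
$$

is a ring. Let $\mathcal V_+$ be its series without constant term. Then

$$
\mathcal J=C_Aa\,\mathcal V_+=\Big\{\sum_{n\ge2}r_na^n:\ r_n\in R_n\Big\} \tag{10}
$$

is an ideal of $\mathcal V$.

For the unitary groups these spaces can be found exactly.

**Lemma 2.** *For the family $SU(N)$, $R_1$ is spanned by $N$. For $L\ge2$, $R_L$ is spanned by the monomials $N^{L-2j}$ with $j\ge0$ and $L-2j\ge2$.*

The absence of a term linear in $N$ is related to known properties of superalgebras with vanishing Killing form [12, 16]. We give a direct proof, whose counting step is Chapuy's trisection lemma [17].

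*Proof.* Close $G$ into a vacuum graph with $2L$ vertices and $3L$ edges. Write $f^{abc}=-2i\,{\rm tr}\,T^a[T^b,T^c]$. The $U(1)$ generator drops out of commutators, so we may use the $U(N)$ completeness relation. This gives

$$
(N^2-1)\,c(G)=\Big(-\frac12\Big)^L\sum_\sigma{\rm sgn}(\sigma)\,N^{F(\sigma)}. \tag{11}
$$

The sum runs over the choices $\sigma$ of a cyclic order at every vertex. The sign changes when one vertex is reversed. The number of faces is $F=L+2-2h\ge1$, where $h$ is the genus.

The right side has parity $(-1)^L$, and it vanishes at $N=0$ and at $N=1$. Hence $c(G)$ is a polynomial of degree at most $L$ and parity $(-1)^L$, without constant term. Its linear term is proportional to the signed number of choices with one face. We show that this number vanishes for $L\ge2$.

Regard $\sigma$ as a permutation of the half-edges, and let $\alpha$ exchange the two halves of each edge. The faces are the cycles of $\phi=\sigma\alpha$. If there is only one face, label the half-edges $1,\dots,6L$ so that $\phi(i)=i+1$ cyclically. Call $i$ a *descent* if $\sigma(i)<i$.

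Consider an edge $\{i,j\}$ with $i<j$. We have $\sigma(j)=i+1$, so $j$ is a descent, because $\sigma$ has no fixed point. We also have $\sigma(i)=j+1>i$, unless $j=6L$, in which case $i$ is a descent too. There are thus $3L+1$ descents. Each of the $2L$ vertices carries one or two of them. Exactly $L-1$ vertices therefore carry one.

Reversing a vertex $v$ replaces $\phi$ by $\sigma_v\phi$, where $\sigma_v$ is the 3-cycle at $v$. Its half-edges $x<y<z$ cut the face into three arcs.

- If $v$ has one descent, then $\sigma_v=(x\,y\,z)$, and the arcs rejoin into a single face.
- If $v$ has two descents, then $\sigma_v=(x\,z\,y)$, and each arc closes on itself.

So every one-face choice has exactly $L-1$ one-face neighbours, all of the opposite sign. Counting neighbouring pairs in both directions shows that the two signs occur equally often when $L\ge2$.

It remains to show that all the listed monomials occur. Inserting a bubble gives $NR_{L-1}\subset R_L$. By induction we only need, for each even $L\ge4$, one graph whose colour factor contains $N^2$.

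Take the circular ladder with $L$ rungs. Its weight is ${\rm Tr}\,\Omega^L$, where $\Omega=F^a\otimes F^a$ and the $F^a$ are the adjoint generators. The non-zero eigenvalues of $\Omega$ are $-N$, $-N/2$, $1$ and $-1$. Their multiplicities are $1$, $2(N^2-1)$, $\frac14N^2(N-1)(N+3)$ and $\frac14N^2(N+1)(N-3)$. For even $L$ it follows that

$$
\frac{{\rm Tr}\,\Omega^L}{N^2-1}=2^{1-L}N^L+\frac{N^L-N^2}{N^2-1}+\frac{N^2}{2}. \tag{12}
$$

For $L\ge4$ the coefficient of $N^2$ is $3/2$. ∎

Next we need a way to change one coefficient of a bare beta function.

**Lemma 3.** *Let $O$ be a gauge-invariant lattice term of finite range, with the lattice symmetries, whose expansion begins with $2L+2$ fields, $L\ge1$. Replace $S$ by $S+\kappa O$. Then $P_1,\dots,P_{L-1}$ do not change. $P_L$ changes by a constant $\kappa\tau(O)$, given by the graph with a single vertex and $L$ self-contractions. Moreover*

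$$
\delta B=\tfrac{11}{3}(L-1)\,\kappa\,\tau(O)\,a^L+O(a^{L+1}). \tag{13}
$$

*Proof.* Let $q_v$ be the number of quantum legs at a vertex $v$ of a one-particle irreducible graph. The loop order of the graph is $1+\sum_v(q_v/2-1)$, plus one for each measure vertex. No vertex makes a negative contribution.

There are only two background legs, so a vertex from $O$ has $q_v\ge2L$. The order is therefore at least $L$. Equality requires that this vertex carry both background legs and exactly $2L$ quantum legs. Any other vertex would have to have $q_v=2$, and hence a background leg, and none is left.

The one-vertex graph is analytic in $p$, so it contributes a constant to $P_L$. Inserting $\delta P=\kappa\tau a^{L-1}+O(a^L)$ in Eq. (9) gives Eq. (13). ∎

**Lemma 4.** *For every $L$-loop graph $G$ there is a term $O_G$ as in Lemma 3, with group-independent commutator trees as vertices, such that*

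$$
\tau(O_G)=\tfrac13(16\pi^2)^L\,c(G). \tag{14}
$$

*Proof.* Let $X(x)$ be the logarithm of the plaquette at $x$ in the 12-plane. For a real function $\varphi$ of finite support, let $X[\varphi](x)=\sum_y\varphi(y)X(x+y)$, with each term parallel transported to $x$ along a fixed path. The free variance of each colour component of $X[\varphi]$ is

$$
g_{YM}^2\int\frac{d^4k}{(2\pi)^4}\,\frac{\hat k_1^2+\hat k_2^2}{\hat k^2}\,|\hat\varphi(k)|^2,\qquad \hat k_\mu=2\sin\frac{k_\mu}{2}.
$$

This form is positive definite. By Gram–Schmidt we can choose $\varphi_1,\dots,\varphi_L$ of finite support, with $\sum_y\varphi_j(y)=0$, such that

$$
\langle X^a[\varphi_i]\,X^b[\varphi_j]\rangle=g_{YM}^2\,\delta_{ij}\,\delta^{ab}. \tag{15}
$$

Cut the $L$ edges of $G$ that lie outside a spanning tree. This leaves a tree of structure constants with $2L+2$ legs. Put $X[\varphi_j](x)$ on both ends of the $j$-th cut edge, and $X(x)$ on the two original legs. Sum over $x$ and average over the hypercubic group. This defines $O_G$.

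In the one-vertex graph, a background leg placed on some $X[\varphi_j]$ costs an extra power of $p/\Lambda$, since $\varphi_j$ sums to zero. So both background legs sit on $X(x)$. By Eq. (15), the only non-zero Wick contraction is then the one that restores the cut edges. The result is $\frac16g_{YM}^{2L}\,c(G)\sum_pX_p^aX_p^a$. Comparison with $S_M$ gives Eq. (14). ∎

We shall add infinitely many such terms, finitely many for each $L$. Only finitely many enter any order of perturbation theory.

The series can also be made into a genuine action, as in Borel's lemma. Multiply the terms of order $L$ by smooth gauge-invariant cutoffs that equal one when all plaquettes in their range are close enough to the identity. If these neighbourhoods shrink fast enough, the sum converges and is bounded in modulus by $S_M/2$. Its couplings then decay with their range as fast as we wish. The Feynman rules are unaffected.

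## 3 The finite-$N$ exact beta function for the canonical and the Wilsonian coupling

**Theorem 1.** *Fix any family of compact simple gauge algebras. A series $B$ belongs to an adjoint regularization if and only if*

$$
B-B_{\overline{\rm MS}}\in\mathcal J. \tag{16}
$$

*In that case it is the bare beta function of a lattice action $S/g_{YM}^2$, where the power series $S$ depends neither on the coupling nor on the group.*

*Proof.* In an adjoint regularization $P\in C_A\mathcal V$. Hence $a^2\partial_aP\in\mathcal J$, and Eq. (8) gives $B\in\mathcal V$. Eq. (9) then gives $B_*(a_*)-B(a)\in\mathcal J$.

By Eq. (7), $a_*=a(1+y)$ with $y\in C_Aa\mathcal V$. Induction on the order shows that $B_*\in\mathcal V$. Then

$$
B_*(a_*)-B_*(a)=\sum_{n\ge1}B_{*n}\,a^n\big((1+y)^n-1\big)\in y\,\mathcal V_+\subset\mathcal J .
$$

Thus $B-B_*\in\mathcal J$ for every adjoint regularization, including $\overline{\rm MS}$. This proves that Eq. (16) is necessary.

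Conversely, let a target $B$ satisfy Eq. (16), and start from Manton's action. Suppose that an adjoint action has been found whose beta function agrees with $B$ below order $a^L$. This holds at the start with $L=2$.

By the first part, the discrepancy at order $a^L$ lies in $R_L$. It is therefore a finite combination of factors $c(G)$ of $L$-loop graphs. By Eqs. (13) and (14), a combination of the corresponding $O_G$ removes it without changing lower orders. The new action is again adjoint, so the induction continues. ∎

Now take the family $SU(N)$. By Lemma 2, $V_n=R_n$ for even $n\ge2$. For odd $n\ge3$, $V_n$ is the direct sum of $R_n$ and the multiples of $N$.

The class of $B$ modulo $\mathcal J$ is therefore given by $B_0$, $B_1$ and the numbers

$$
c_h=\text{coefficient of }N^2\text{ in }b_{2h+2},\qquad h\ge1. \tag{17}
$$

These are the same in all adjoint regularizations, and Theorem 1 shows that nothing else is. With $\Delta=N\sum_hc_ha^{2h+1}$, which is Eq. (3), the allowed functions are exactly

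$$
B\in\frac{11}{3}+\frac{34}{3}Na+\Delta+\mathcal J. \tag{18}
$$

The value of $c_1$ follows from the four-loop result [18],

$$
b_4=\Big(\frac{150653}{486}-\frac{44}{9}\zeta(3)\Big)C_A^4+\Big(\frac{704}{3}\zeta(3)-\frac{80}{9}\Big)\frac{d_A^{abcd}d_A^{abcd}}{N_A}. \tag{19}
$$

For $SU(N)$, $d_A^{abcd}d_A^{abcd}/N_A=N^2(N^2+36)/24$. Hence $c_1=352\,\zeta(3)-40/3$.

The higher $c_h$ can be obtained without subtracting any subdivergence. Lemma 2 gives $\partial_aP=O(N^2)$, so Eq. (8) reads $\partial_tP=-NB+O(N^3)$. The $N^2$ part of the bare $(2h+2)$-loop background self-energy is therefore a single logarithm, $-c_h\log(\Lambda^2/p^2)$, plus a constant.

We can now derive the canonical formula. Let $\gamma$ be any series in $\frac{10}{3}Na+\mathcal J$. This says that $Z$ has the colour factors of a two-point function. Define $B$ by

$$
B\,(1-4Na)=\frac{11}{3}-\gamma+\Delta. \tag{20}
$$

Then $B\in\mathcal V$, and

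$$
B=\frac{11}{3}+\frac{34}{3}Na+\Delta-\Big(\gamma-\frac{10}{3}Na\Big)+4Na\Big(B-\frac{11}{3}\Big).
$$

The last two terms lie in $\mathcal J$, so Eq. (18) holds. By Theorem 1, $B$ is the bare beta function of an adjoint lattice action. Eq. (20) is Eq. (1) written in terms of $a$.

In the same variables, Eq. (4) reads $1/a_W=1/a+4N\log a+2N\log Z$, up to a constant. Therefore

$$
\frac{d}{dt}\frac1{a_W}=NB\,(1-4Na)+N\gamma=N\Big(\frac{11}{3}+\Delta\Big), \tag{21}
$$

which is Eq. (5).

For the family of all simple algebras the same argument applies. One replaces $N$ by $C_A$, and $\Delta$ by a representative of $B_{\overline{\rm MS}}-\frac{11}{3}-\frac{34}{3}C_Aa$ modulo $\mathcal J$. The three-loop coefficient is a multiple of $C_A^3$. The five-loop coefficient is a combination of $C_A^5$ and $C_Ad_A^{abcd}d_A^{abcd}/N_A$ [19]. Both contribute only to $\mathcal J$, so we may take

$$
\Delta=\Big(\frac{704}{3}\zeta(3)-\frac{80}{9}\Big)\frac{d_A^{abcd}d_A^{abcd}}{N_AC_A}\,a^3+O(a^5).
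$$

This completes the proof of A.

The freedom in $\gamma$ has a consequence for the infrared fixed point discussed in [1]. The choice $\gamma=\frac{10}{3}Na/(1+Na)$ is allowed, and with it the planar numerator of Eq. (1) has no zero at positive coupling. So the existence of that zero, as well as its position, depends on the regularization.

We turn to B. Suppose that Eq. (20) held with $\Delta=0$, for some $\gamma\in Na\mathcal V$ and any constant in place of 4. Then $B_3$ would lie in $NV_2$, that is, it would be a multiple of $N^3$. This contradicts $c_1\ne0$.

Likewise, adding multiples of $N\log a$ or $N\log Z$ to $1/a$ changes its derivative by an element of $N^2a\mathcal V$. The $a^3$ term of such an element is a multiple of $N^4$. It cannot cancel $c_1N^2a^3$. So no rescaling of the type of Eq. (4) makes the flow one loop for all $N$.

The necessity part of Theorem 1 does not use the values of $B_0$ and $B_1$. It therefore also applies to adjoint regularizations of the theory with $n$ massless adjoint Majorana fermions. The quartic Casimir terms of [18], with $n_f=n/2$, give

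$$
c_1(n)=(n-1)\Big[32(2n-11)\,\zeta(3)-\frac83(11n-5)\Big]. \tag{22}
$$

The bracket vanishes only at $n\approx8.6$. For integer $n$, the obstruction is thus absent only at $n=1$, the supersymmetric theory. This proves B.

For C we fix $N$ and allow traces in the fundamental representation. Put

$$
u_p=1-\frac1N{\rm Re}\,{\rm tr}\,U_p .
$$

**Theorem 2.** *Fix $N\ge2$.*

*(i) Every real series $B=\frac{11}{3}+\frac{34}{3}Na+\dots$ is the bare beta function of an action*

$$
\frac{2N}{g_{YM}^2}\sum_pf(u_p), \tag{23}
$$

*with $f$ smooth and independent of the coupling. In particular this holds for Eq. (1) with $\Delta=0$.*

*(ii) There is a bounded function $H>-1$, independent of the coupling, with $H(s)=-\frac{17N^2}{44\pi^2}\,s\log s+O(s)$ as $s\to0$, such that the action*

$$
\beta\sum_p\Big[\big(1+H(s_p)\big)u_p+s_p\Big],\qquad s_p\in[0,\infty),\qquad \beta=\frac{N}{8\pi^2a_W}, \tag{24}
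$$

*has $da_W/dt=-\frac{11}{3}Na_W^2$ to all orders.*

*Proof of (i).* Write $f=u+\sum_{L\ge2}\kappa_{L+1}u^{L+1}$, and apply Lemma 3 to $O=2N\sum_pu_p^{L+1}$. The case $L=1$ of the following computation is familiar from the $\Lambda$ parameters of mixed actions [20].

To leading order $u=|X|^2/4N$. The free $X$ is Gaussian in $N_A=N^2-1$ dimensions, with variance $g_{YM}^2/2$ per component. For a background $Y$, the term quadratic in $Y$ in $\langle|X+Y|^{2L+2}\rangle$ is

$$
\frac{|Y|^2}{2N_A}\big\langle\nabla^2|X|^{2L+2}\big\rangle=|Y|^2\,(L+1)\Big(\frac{g_{YM}^2}{2}\Big)^L\prod_{j=1}^L(N_A+2j).
$$

Hence

$$
\tau=(L+1)\Big(\frac{2\pi^2}{N}\Big)^L\prod_{j=1}^L(N^2-1+2j)\ne0. \tag{25}
$$

Wilson's action has the required $B_0$ and $B_1$. By Eq. (13), $\kappa_3,\kappa_4,\dots$ can be fixed in turn so as to give $B_2,B_3,\dots$ any values. Borel's lemma provides a smooth $f$, positive for $u>0$, with this Taylor series.

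*Proof of (ii).* Let $H$ have an expansion $\sum_{k\ge1}s^kq_k(\log s)$ at $s=0$, with polynomials $q_k$. Denote by $\langle\cdot\rangle$ the average with weight $\beta e^{-\beta s}ds$, and by $\langle\cdot\rangle_c$ its cumulants. Integrating out $s_p$ gives a smooth one-plaquette action,

$$
\beta\sum_p\Big[(1+\langle H\rangle)\,u_p+\sum_{m\ge2}\frac{(-\beta)^{m-1}}{m!}\langle H^m\rangle_c\,u_p^m\Big]. \tag{26}
$$

Up to logarithms, $\langle H^m\rangle_c=O(\beta^{-m})$. So all the coefficients with $m\ge2$ are $O(\beta^{-1})$.

Each $P_L$ is a polynomial in finitely many coefficients of a one-plaquette action. Hence (U) gives, for the $\overline{\rm MS}$ coupling $\bar a$ at the scale $\Lambda$,

$$
\frac1{\bar a}=\frac1{a_W}+\sum_{k\ge0}a_W^k\,Q_k(\log a_W), \tag{27}
$$

with polynomials $Q_k$.

Add $s^k\log^js$ to $H$. Then $\beta\langle H\rangle$ changes by $\beta^{1-k}$ times a polynomial in $\log\beta$ with leading term $k!\,(-\log\beta)^j$. The coefficients with $m\ge2$ change only at order $\beta^{-k}$, up to logarithms, and so affect $1/\bar a$ only from that order on. Thus $q_k$ can be chosen to make $Q_{k-1}$ any polynomial, without changing $Q_0,\dots,Q_{k-2}$.

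We choose the $q_k$ so that Eq. (27) is the inverse of

$$
\frac1{a_W}=-\frac{11}{3}\int^{\bar a}\frac{da}{a^2B_{\overline{\rm MS}}(a)}=\frac1{\bar a}+\frac{34}{11}N\log\bar a+\dots \tag{28}
$$

Differentiating gives $d(1/a_W)/dt=\frac{11}{3}N$.

At lowest order the condition is $\frac{8\pi^2}{N}\beta\langle H\rangle=\frac{34}{11}N\log\beta+O(1)$, which gives the stated leading term of $H$. Borel's construction, with sufficiently narrow cutoffs, gives a bounded $H>-1$ with the required expansion. ∎

Part (ii) is compatible with the universality of the two-loop coefficient. That statement assumes a relation between couplings that is a power series, whereas Eq. (27) contains logarithms. The couplings of (i), with $\Delta=0$, and of (ii) are related by Eq. (4) up to a constant, since both sides have the same derivative. So both formulae of [1] hold at every $N$ for bare couplings of local actions.

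At large $N$ the plaquette itself can play the role of $s_p$. We use the observation of Makeenko and Polikarpov and of Samuel [21, 22] that factorization reduces an action of the form (23) to Wilson's, with a redefined coupling.

**Theorem 3.** *There is a convex function, independent of $N$ and of the coupling,*

$$
f(u)=u-\frac{17}{22\pi^2}\,u^2\log u+O(u^2), \tag{29}
$$

*for which the action (23) has an exactly one-loop bare beta function, to all orders of perturbation theory with $N\to\infty$ taken first.*

*Proof.* Let $\ell=Na$ be the coupling of Wilson's action. Let $B_P(\ell)$ be its planar function $B$, and $\bar u(\ell)=2\pi^2\ell+\dots$ its planar plaquette expectation value. Define $\ell_W(\ell)$ and $f$ by

$$
\frac1{\ell_W}=-\frac{11}{3}\int^\ell\frac{d\ell'}{\ell'^2B_P(\ell')},\qquad f'(\bar u(\ell))=\frac{\ell_W}{\ell},\qquad f(0)=0. \tag{30}
$$

Since $1/\ell_W=1/\ell+\frac{34}{11}\log\ell+O(1)$, this gives Eq. (29). Choose a function, smooth for $u>0$, that has this expansion and can be differentiated term by term. Its second derivative is positive near zero, so it can be continued convexly.

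Write $f(u)=f(\bar u)+f'(\bar u)(u-\bar u)+D(u)$. Up to a constant, the action (23) at coupling $\ell_W$ is Wilson's action at coupling $\ell$, plus

$$
\frac{N^2}{8\pi^2\ell_W}\sum_pD(u_p). \tag{31}
$$

By 't Hooft's counting in Wilson's theory, $\langle u_p\rangle-\bar u=O(N^{-2})$, and cumulants of $m$ normalized traces are $O(N^{2-2m})$. So $\xi_p=N(u_p-\bar u)$ has finite moments as $N\to\infty$. Since $f$ is smooth at $\bar u>0$,

$$
N^2D(u_p)=\tfrac12f''(\bar u)\,\xi_p^2+O(1/N).
$$

The term (31) is therefore of order $N^0$. It is also of order $\ell\log\ell$, so finitely many insertions contribute at each order of perturbation theory.

A normalized Wilson loop differs from its planar value by $1/N$ times a variable with finite moments. Each insertion of (31) thus changes its expectation value by at most $O(1/N)$. The two planar theories coincide, and Eq. (30) gives $d(1/\ell_W)/dt=11/3$. ∎

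## 4 Conclusions

We have determined all the bare beta functions of pure Yang–Mills theory that adjoint regularizations can produce. For $SU(N)$, the one- and two-loop coefficients are followed by one further invariant at each genus, and by nothing else. This gives the NSVZ-type formula (1) at every $N$, as the bare beta function of a lattice action. Its large-$N$ limit is the formula of [1]. The finite-$N$ correction is unavoidable in this class, and among theories with adjoint fermions its first term vanishes only in the supersymmetric case.

Outside this class, the uncorrected canonical formula and the one-loop Wilsonian formula are both realized at every $N$ by local actions. These constructions also show that the NSVZ form alone does not constrain the planar dynamics beyond two loops. The information that survives a change of adjoint regularization is carried by the $c_h$.

Our results are perturbative, and only $c_1$ is known numerically. The next invariant, $c_2$, requires the $N^2$ part of a six-loop self-energy.
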